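\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title{On Equational Noetherianity of Non-Acylindrical Graphs of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a combination theorem for equational noetherianity that does not assume acylindricity. It implies that doubles of linear groups along Zariski closed subgroups are equationally noetherian. It also reduces equational noetherianity of Artin groups to the case with no infinite label.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is whether an infinite system of equations over an amalgam or an HNN extension can be replaced by a finite subsystem.

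A \emph{system of equations} is a subset $\Sigma$ of a free group $\mathbb F_m$. Its elements can be evaluated on any $m$-tuple of elements of a group $\Gamma$. For a subgroup $C\le\Gamma$ put
\[
V_{\Gamma,C}(\Sigma)=\{g\in\Gamma^m\mid W(g)\in C\text{ for all }W\in\Sigma\}.
\]

\begin{defn}
The subgroup $C$ is \textbf{quasi-algebraic} if every system $\Sigma$ has a finite subset $\Sigma_0$ with $V_{\Gamma,C}(\Sigma_0)=V_{\Gamma,C}(\Sigma)$. The group $\Gamma$ is \textbf{equationally noetherian} if its trivial subgroup is quasi-algebraic.
\end{defn}

Linear groups are equationally noetherian by Hilbert's basis theorem \cite{BMR}. The property passes to subgroups, and for finitely generated groups it implies the Hopf property \cite{GH}.

\subsubsection*{Graphs of groups}

The combination problem asks which graphs of groups preserve equational noetherianity. Known positive cases include:
\begin{itemize}
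\item free products \cite{Se};
\item groups hyperbolic relative to equationally noetherian subgroups \cite{GH};
\item graph products over graphs of girth at least six \cite{Va1};
\item acylindrical splittings satisfying a criterion of Valiunas \cite[Theorem 1.9]{Va2};
\item $3$-manifold groups \cite{GHL} and free-by-cyclic groups \cite{KV}.
\end{itemize}
Each of these results rests on an acylindrical action. This is a serious restriction already for a double $Q*_CQ$, which acts acylindrically on its Bass--Serre tree only if $C$ is almost malnormal. Residual finiteness needs no such restriction. It passes to doubles along separable subgroups, and to amalgams over retracts \cite{BE}. As far as we know, the corresponding questions for equational noetherianity have been open even for linear vertex groups.

Let $\Gamma$ be the fundamental group of a finite graph of groups, with Bass--Serre tree $T$. Stabilizers of segments are always pointwise.

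\begin{defn}\label{def:retractive}
The splitting is \textbf{retractive} if there is a homomorphism $\rho:\Gamma\to Q$ with the following property. For every edge $e$ of $T$ and each endpoint $v$ of $e$, there is a homomorphism $\sigma_{e,v}:Q\to\Gamma_v$ such that $\rho\sigma_{e,v}=\mathrm{id}_Q$ and $\Gamma_e\le\sigma_{e,v}(Q)$.
\end{defn}

\begin{defn}\label{def:depth}
Given $k\ge1$, an \textbf{arc group} is the stabilizer of a segment of $T$ of length greater than $k$. The splitting has \textbf{finite depth} if, for some $k$ and $d$, every strictly increasing chain of arc groups has at most $d$ terms.

A finite family of subgroups of a group has \textbf{finite depth} if the chains of finite intersections of their conjugates have bounded length.
\end{defn}

\begin{thm}\label{thm:main}
Let $\Gamma$ be the fundamental group of a finite retractive graph of groups of finite depth. Suppose that the vertex groups are equationally noetherian, and that each edge group is quasi-algebraic in the adjacent vertex groups. Then $\Gamma$ is equationally noetherian.
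\end{thm}

This answers both questions for linear groups, and in greater generality.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item Let $C\le Q$ have finite depth. The double $Q*_CQ$ is equationally noetherian if and only if $Q$ is equationally noetherian and $C$ is quasi-algebraic.
\item Suppose that the fundamental group $\Gamma$ of a finite graph of groups has a linear representation over a field that is faithful on the vertex groups, and in which each edge group is Zariski closed in the adjacent vertex groups. Then $\Gamma$ is equationally noetherian. This applies to every double of a linear group along a Zariski closed subgroup.
\item Let $A_1,A_2$ be equationally noetherian groups whose chains of centralizers have bounded length, for instance linear or torsion-free hyperbolic groups. If $C$ is a retract of both, then $A_1*_CA_2$ is equationally noetherian.
\end{enumerate}
\end{cor}

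Godelle and Paris reduced several problems on Artin groups to the groups with no infinite label \cite{GP}. We obtain such a reduction for equational noetherianity.

\begin{cor}\label{cor:artin}
If every Artin group of finite rank with no infinite label is equationally noetherian, then so is every Artin group of finite rank.
\end{cor}

\begin{cor}\label{cor:growth}
Let $\Gamma$ be as in Theorem~\ref{thm:main}. Suppose that it is finitely generated, is not virtually cyclic, and acts faithfully and minimally on $T$. Then the exponential growth rates of its finite generating sets form a well-ordered set.
\end{cor}

Finite depth is much weaker than acylindricity. The latter bounds the orders of the arc groups, while the former allows large groups to fix unbounded subtrees. For example, Theorem~\ref{thm:main} applies to the non-linear group
\[
\langle\mathbb F_2\times\mathbb F_2,\,t\mid t(g,g)t^{-1}=(g,1)\rangle
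\]
of \cite{FP}. Here $\rho$ is the first projection, and it maps the arc groups onto centralizers in $\mathbb F_2$.

Retractivity is the more restrictive hypothesis, and it cannot be omitted. Wise's non-Hopfian group \cite{Wi} is a double HNN extension of $\mathbb Z^2$ in which two edge groups at a vertex either coincide or meet trivially. It therefore satisfies all the other hypotheses.

The strategy comes from Ohana's work on strictly acylindrical hierarchically hyperbolic groups \cite{Oh}, which builds on \cite{GH,JS}. There, a limit group acts on several acylindrical factors. It is finitely presented relative to subgroups that do not diverge in a chosen factor, so the factors can be removed one at a time. Our factors are the fixed trees of the arc groups. The new difficulty is that only a subgroup of the limit group preserves such a factor, and this subgroup need not be finitely generated. Proposition~\ref{prop:parameters} overcomes this. The closest earlier statement is the criterion of Valiunas, on which retractivity and the base of our induction are modelled.

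\begin{rem}
We do not know whether finite depth can be dropped. In particular, we do not characterize the equationally noetherian doubles along subgroups of infinite depth.
\end{rem}

Section~\ref{sec:limit} recalls Ohana's theorem and adapts it to infinitely many bounded parameters. Section~\ref{sec:bounded} sets up the induction and treats limit groups with bounded displacement in $T$. Section~\ref{sec:general} contains the induction step and the proofs of the results above.

\begin{rem}
We use Bass--Serre theory freely. The main external input is Theorem~\ref{thm:ohana}, from the preprint \cite{Oh}. The preprint \cite{OAI} is used only for Corollary~\ref{cor:artin}.
\end{rem}

\section{Marked Trees and Limit Groups over them}\label{sec:limit}

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. ``Almost surely'' refers to $\omega$. We write $G_\omega$ for the ultraproduct of groups $G_n$, and $\Gamma^\omega$ for the ultrapower of $\Gamma$, which contains $\Gamma$ as the constant sequences. The finitely generated subgroups of $\Gamma^\omega$ are the limit groups over $\Gamma$.

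We often omit the index from a sequence of vertices, segments or subgroups. A statement about such sequences is then meant almost surely, and a sequence of subgroups is identified with its ultraproduct.

\subsection{Lifts and Non-Divergent Subgroups}

\begin{defn}
A \textbf{lift} of $L\le G_\omega$ is a sequence of homomorphisms $\lambda_n:L\to G_n$ such that $(\lambda_n(g))_n=g$ in $G_\omega$ for each $g\in L$.

A group $L$ is \textbf{finitely presented relative to} subgroups $K_1,\dots,K_l$ if their inclusions extend to an epimorphism $\mathbb F_m*K_1*\dots*K_l\to L$ whose kernel is finitely normally generated.
\end{defn}

\begin{lem}\label{lem:lifts}
\begin{enumerate}
\item The existence of a lift passes to subgroups and conjugates. Two lifts of a finitely generated group agree almost surely.
\item $\Gamma$ is equationally noetherian if and only if every finitely generated subgroup of $\Gamma^\omega$ lifts.
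\item Let $\lambda_n$ lift a finitely generated $L\le\Gamma^\omega$. If $\rho:\Gamma\to Q$ is a homomorphism and $\theta_n$ lifts a group containing $\rho(L)$, then $\rho\lambda_n=\theta_n\rho$ almost surely. If $C\le\Gamma$ is quasi-algebraic, then $\lambda_n(L\cap C^\omega)\le C$ almost surely.
\item If $L$ is finitely presented relative to finitely many subgroups that lift, then $L$ lifts.
\end{enumerate}
\end{lem}

\begin{proof}
Lifts can be restricted and conjugated. The equalities in (1) and (3) can be checked on finitely many generators. Given (1), statement (2) rephrases \cite[Theorem 3.5]{GH}. For the end of (3), apply quasi-algebraicity to the system of all words in the generators of $L$ that represent elements of $C^\omega$. For (4), choose representing sequences for the extra generators. The finitely many relations then hold almost surely.
\end{proof}

Suppose that $G_n$ acts on a graph $X_n$. A subgroup $\langle g_1,\dots,g_m\rangle\le G_\omega$ is \textbf{non-divergent} if $\lim_\omega\inf_{x\in X_n}\max_i d(x,g_{i,n}x)<\infty$. An action is \textbf{acylindrical} if for each $\varepsilon$ there are $R$ and $N$ such that at most $N$ elements move each of two given points at distance at least $R$ by at most $\varepsilon$.

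\begin{thm}[{Ohana \cite[\S\S2.3--2.4]{Oh}}]\label{thm:ohana}
Let $G$ act acylindrically on a hyperbolic graph. Every finitely generated subgroup of $G^\omega$ is finitely presented relative to finitely many finitely generated non-divergent subgroups.
\end{thm}

These are the totally rigid subgroups of a maximal shortening resolution, which is finite by the descending chain condition proved there. In \cite{Oh} the action is non-elementary, but the other cases are immediate. If orbits are bounded, nothing diverges. If $G$ is virtually cyclic, its limit groups are virtually abelian and hence finitely presented.

We need the theorem for a sequence of groups. We obtain this by gluing the spaces together.

\begin{lem}\label{lem:joints}
Let $G$ act on a connected graph $X$, preserving a set of pairwise non-adjacent vertices called joints. Suppose that each edge at a joint separates $X$, and that no non-trivial element fixes two edges at the same joint. Call the components of the subgraph spanned by the other vertices blocks.

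If the blocks are uniformly hyperbolic and their stabilizers act uniformly acylindrically on them, then $X$ is hyperbolic and $G$ acts acylindrically. The constants depend only on those of the blocks.
\end{lem}

\begin{proof}
The graph is a tree of blocks, so it is hyperbolic. Let $g$ move two distant vertices $x,y$ by at most $\varepsilon$. Remove a part of length $2\varepsilon+2$ from each end of a geodesic $[x,y]$, and call the remainder $\gamma$.

Suppose that $\gamma$ contains a joint $j$. The images of the two edges of $[x,y]$ at $j$ separate $gx$ from $gy$, and are more than $\varepsilon$ away from both. So they separate $x$ from $y$, in the same order. Thus $gj$ lies on $[x,y]$ within $\varepsilon$ of $j$, and it determines $g$.

Otherwise $\gamma$ lies in a block. By hyperbolicity, $g$ moves the endpoints of $\gamma$ by a bounded amount. Distinct blocks are separated by a single vertex, so $g$ preserves the block once $\gamma$ is long enough. Acylindricity of the block then bounds the number of such $g$.
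\end{proof}

\begin{cor}\label{cor:family}
Theorem~\ref{thm:ohana} holds for $G_\omega$ whenever the $G_n$ act uniformly acylindrically on uniformly hyperbolic graphs $X_n$.
\end{cor}

\begin{proof}
Let $G=*_nG_n$ and choose vertices $o_n\in X_n$. Take a block $gX_n$ for each coset $gG_n$, and a joint for each $g\in G$, adjacent to all the vertices $go_n$. Apply Lemma~\ref{lem:joints} and Theorem~\ref{thm:ohana} to $G_\omega\le G^\omega$. The nearest point projection to $X_n$ is $G_n$-equivariant and $1$-Lipschitz, so it preserves non-divergence.
\end{proof}

\subsection{Marked Trees}

We write $\ell(h)$ for the translation length of a hyperbolic isometry $h$ of a tree.

\begin{defn}
Let $G$ act without inversions on a simplicial tree $F$, and let $c$ be a positive integer. A \textbf{marking} with constant $c$ is an invariant set of segments, called \textbf{pieces}, which contains all edges, is closed under subsegments, and satisfies the following.
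\begin{itemize}
\item[(M1)] A segment that is not a piece has trivial stabilizer.
\item[(M2)] If the axis of a hyperbolic element $h$ contains a piece of length at least $c\,\ell(h)$, then every segment of that axis is a piece.
\end{itemize}
The marked tree is \textbf{cobounded} if every orbit of vertices is $c$-dense in $F$.
\end{defn}

Let $\|\gamma\|$ be the least number of pieces covering a segment $\gamma$, and put $\|x,y\|=\|[x,y]\|$. This is the distance in the \textbf{piece graph}, obtained by joining the endpoints of every piece. A sequence of segments is \textbf{short} if $\lim_\omega\|\gamma_n\|<\infty$, and \textbf{long} otherwise.

\begin{lem}\label{lem:acyl}
The piece graph is hyperbolic and $G$ acts acylindrically on it, with constants depending only on $c$.
\end{lem}

\begin{proof}
If $y\in[x,z]$ then
\begin{equation}\label{eq:add}
\|x,y\|+\|y,z\|-1\le\|x,z\|\le\|x,y\|+\|y,z\|.
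\end{equation}
So a Gromov product differs by at most $1$ from the distance to the median in $F$. This gives the four point condition.

Let $I=[x,y]$, with $\|I\|$ large in terms of an integer $\varepsilon$. Let $\mathcal E$ be the set of $g$ with $\|x,gx\|,\|y,gy\|\le\varepsilon$. Put $\eta=2\varepsilon+1$, and let $J=[a,b]$ be the subsegment of vertices $q\in I$ with $\|x,q\|,\|q,y\|\ge\eta$.

Take $h\in\mathcal E\mathcal E^{-1}$ and $q\in J$. We have $hq\in[hx,x]\cup I\cup[y,hy]$, and $hq$ is more than $2\varepsilon$ from $hx$ and $hy$. Hence $hq\in I$, and $\|q,hq\|\le\eta$ by \eqref{eq:add}. The element $h$ does not reverse the orientation of $J$, since then $[a,ha]$ and $[hb,b]$ would cover $J$. So $h$ translates $J$ along $I$. By (M1), either $h=1$, or $h$ is hyperbolic with $J$ on its axis.

Choose $p\in J$ more than $\eta$ from $a$ and $b$ in the piece graph. The vertices $gp$, for $g\in\mathcal E$, are distinct and are covered by $2\eta$ pieces contained in $J$. Suppose that one of these pieces contains $c+1$ of them. For the closest two, $gp$ and $g'p$, its length is at least $c\,\ell(g'g^{-1})$. Then $J$ is a piece by (M2), which is false. Hence $|\mathcal E|\le2\eta c$.
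\end{proof}

\subsection{Infinitely Many Bounded Parameters}

The next proposition says that finitely many divergent elements interact with only a finitely generated group of bounded ones. We reduce it to Theorem~\ref{thm:ohana} by a geometric form of the embedding trick of Higman, Neumann and Neumann \cite{HNN}.

\begin{prop}\label{prop:parameters}
Let $G_n$ act on cobounded marked trees $F_n$ with a common constant $c$ and base vertices $o_n$. Let $D\le G_\omega$ consist of the $g$ for which $[o,go]$ is short. For every finite $M\subseteq G_\omega$ there is a finitely generated $D_0\le D$ such that
\[
\langle D,M\rangle=D*_{D_0}\langle D_0,M\rangle.
\]
\end{prop}

\begin{proof}
\textbf{Step 0: reduction to a countable group.}
Call $g$ \emph{small} if $\|o,go\|\le2c+1$. By coboundedness, the small elements generate $D$.

Suppose that no $D_0$ works. We can then build a chain $D_1\le D_2\le\cdots$, each term generated by finitely many small elements, such that with $U_i=\langle D_i,M\rangle$:
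\begin{itemize}
\item[(i)] the map $D_{i+1}*_{D_i}U_i\to G_\omega$ is not injective;
\item[(ii)] each element of $U_i\cap D$ lies in some $D_j$.
\end{itemize}
Indeed, a failure of injectivity involves finitely many elements of $D$, and (ii) imposes countably many requirements.

Put $D_\infty=\bigcup D_i$ and $U=\bigcup U_i$, so that $U\cap D=D_\infty$. Let $d_1,d_2,\dots$ be non-trivial small generators of $D_\infty$. We restrict to the indices $n$ for which $d_{1,n}$ is non-trivial and small. Changing each sequence on a null set, we may assume the same of every $d_{i,n}$.

\textbf{Step 1: a larger marked tree.}
Let $S$ be a free group of rank two, and let $u_1,v_1,u_2,v_2,\dots$ be a free family in $S$. In $G_n*S$ put
\[
h_{i,n}=u_i\,d_{i,n}\,v_i^{-1},\qquad H_n=\langle h_{i,n}\mid i\ge1\rangle.
\]
Projection to $S$ is injective on $H_n$, and shows that the $h_{i,n}$ form a free basis.

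The group $G_n*S$ acts on a tree $F'_n$ made of copies of $F_n$, the translates of a vertex $s$ with stabilizer $S$, and the translates of an edge $f=[s,o_n]$ with trivial stabilizer. We call the translates of $s$ \emph{markers}.

The segment $[s,h_{i,n}s]$ consists of the edge $u_if$, the segment $u_i[o_n,d_{i,n}o_n]$, and the edge $h_{i,n}v_if$. The edges $u_if$ and $v_if$ are all distinct. Hence the $H_n$-translates of these segments form an embedded copy $Z_n$ of the Cayley tree of $H_n$. It has two properties.
\begin{itemize}
\item[(a)] It meets each copy of $F_n$ in at most a translate of some $[o_n,d_{i,n}o_n]$.
\item[(b)] If $Z_n$ and $gZ_n$ share two edges at a marker, then $g\in H_n$.
\end{itemize}
For (b), multiply $g$ on both sides by elements of $H_n$ so that $g\in S$ and the marker is $s$. Then $gx=x'$ and $gy=y'$ for members $x\ne y$ and $x',y'$ of the free family. So $x^{-1}y=x'^{-1}y'$, which forces $g=1$.

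As pieces of $F'_n$ take the translates of the old pieces and the segments in translates of $Z_n$. By (a), a long sequence of segments of $F_n$ remains long in $F'_n$. Condition (M1) holds because $f$ has trivial stabilizer.

We check (M2) with constant $c(2c+1)$. Let $\gamma$ be a piece of length at least $c(2c+1)\ell(h)$ on the axis of $h$. If the axis has no marker, it lies in a copy of $F_n$. By (a), $\gamma$ then contains an old piece of length at least $c\,\ell(h)$, and the old condition applies. If the axis has a marker, then $\gamma$ lies in a translate of $Z_n$, and $\gamma\cap h\gamma$ contains two edges at a marker. By (b), $h$ preserves that translate, which therefore contains the axis.

\textbf{Step 2: an acylindrical overgroup.}
Let $A$ be another free group of rank two, and let $a_1,a_2,\dots$ freely generate a malnormal subgroup of $A$. Identify $h_{i,n}$ with $a_i$ and form
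\[
G'_n=(G_n*S)*_{H_n}A.
\]
In the piece graph of $F'_n$, each translate of $Z_n$ has diameter one. Add a cone vertex over each translate. This changes the constants of Lemma~\ref{lem:acyl} by a bounded amount. By (b), the cone vertex $z_n$ over $Z_n$ has stabilizer $H_n$.

Take a copy of this graph for each coset of $G_n*S$, a joint for each coset of $A$, and edges joining $gA$ to $gz_n$. By malnormality and Lemma~\ref{lem:joints}, the groups $G'_n$ act uniformly acylindrically on the resulting uniformly hyperbolic graphs $X_n$.

\textbf{Step 3: the non-divergent subgroups.}
Let $U'=\langle U,S,A\rangle\le G'_\omega$. Since $d_i=u_i^{-1}a_iv_i$, this group is generated by $M$, $S$ and $A$, so it is finitely generated.

Put $H=\langle a_1,a_2,\dots\rangle$. Both $A$ and $\langle U,S\rangle=U*S$ meet $H_\omega$ exactly in $H$. For $U*S$ this holds because its elements have constant projection to $S$, and that projection determines an element of $H_n$. Normal forms now give
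\begin{equation}\label{eq:split}
U'=(U*S)*_HA=U*_{D_\infty}D',\qquad D'=(D_\infty*S)*_HA=\langle S,A\rangle.
\end{equation}

We claim that $\langle g\rangle$ diverges whenever $g\in U'$ is conjugate into neither $U$ nor $D'$. Note first that an element $w\in U*S$ outside $D_\infty*S$ has a syllable $u\in U\setminus D$. The segment $[s,ws]$ contains a translate of $[o,uo]$, and so is long.

Suppose that $g$ is conjugate to a cyclically reduced word of length at least two in $(U*S)*_HA$. One of its syllables is such a $w$. In every period, the Bass--Serre axis of $g_n$ crosses a block between two cut vertices at distance $d(z_n,w_nz_n)$. So the stable translation length of $g_n$ on $X_n$ tends to infinity along $\omega$.

Otherwise we may take $g$ to be cyclically reduced of length at least two in $U*S$, with a syllable $u\in U\setminus D$. For every vertex $y$ of $F'$, the segment $[y,g^2y]$ contains a translate of $[o,uo]$. So $\langle g\rangle$ diverges on its block, and hence on $X$ by projection. This proves the claim.

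By Serre's lemma, a finitely generated group of elliptic isometries of a tree fixes a vertex. Therefore every finitely generated non-divergent subgroup of $U'$ is conjugate into $U$ or $D'$.

\textbf{Step 4: stabilization.}
By Corollary~\ref{cor:family} and Step 3, $U'$ is finitely presented relative to finitely many finitely generated subgroups, each contained in $U$ or $D'$.

Put $V_i=U_i*_{D_i}D'$. These groups are finitely generated, the maps $V_i\to V_{i+1}$ are onto, and their direct limit is $U'$ by \eqref{eq:split}. For large $i$, each of the above subgroups lies in $U_i$ or $D'$, and the finitely many relations hold in $V_i$. So $V_i\to U'$ has a homomorphic section. After increasing $i$, the image of the section contains the finitely many generators of $V_i$. Then $V_i\cong U'$. Since $D_{i+1}*_{D_i}U_i$ embeds in $V_i$, this contradicts (i).
\end{proof}

\section{Bounded Case}\label{sec:bounded}

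\subsection{Basic Definitions}

Let $\Gamma$ be as in Theorem~\ref{thm:main}, with the notation of Definitions~\ref{def:retractive} and~\ref{def:depth}. Fix a vertex $o$ of $T$. We may assume that $T$ has an edge. Then $Q$ embeds in a vertex group, so it is equationally noetherian. Note that $\sigma_{e,v}\rho$ is the identity on $\Gamma_e$, so $\rho$ is injective on edge groups.

\begin{defn}
The \textbf{rank} of an arc group is the largest number of terms in a strictly increasing chain of arc groups that begins with it. A segment of length greater than $k$ has the rank of its stabilizer, and the other segments have rank $0$. An \textbf{$r$-piece} is a segment of rank at most $r$.

Let $B_r\le\Gamma^\omega$ consist of the $g$ for which $[o,g_no]$ is almost surely covered by a bounded number of $r$-pieces.
\end{defn}

Strictly larger arc groups have strictly smaller rank. In particular, subsegments of $r$-pieces are $r$-pieces. We obtain a filtration
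\[
\Gamma\le B_0\le B_1\le\dots\le B_d=\Gamma^\omega,
\]
in which $B_0$ consists of the elements that move $o$ a bounded distance in $T$. We will prove by induction on $r$ that the finitely generated subgroups of $B_r$ lift.

\subsection{Lifting Bounded Limit Groups}

\begin{lem}[Induction base]\label{lem:base}
Every finitely generated subgroup of $B_0$ lifts.
\end{lem}

\begin{proof}
Lift a maximal subtree of $\Gamma\backslash T$ to $T_0\subseteq T$. Represent each edge orbit by an edge $e=[v,t_ew]$ with $v,w\in T_0$, taking $t_e=1$ for the edges of $T_0$. Put $\bar e=t_e^{-1}e$. We attach the section $\sigma_{e,v}$ to $v$, and the section $\sigma_{\bar e,w}$ to $w$.

The group $B_0$ is generated by the $t_e$ and the $\Gamma_v^\omega$ for $v\in T_0$. So the given subgroup lies in a group generated by the $t_e$ and by finite sets $M_v\subseteq\Gamma_v^\omega$. Let $E\le Q^\omega$ be generated by the images of all these elements under $\rho$. Let $L_v$ be generated by $M_v$ and by the images of $E$ under the sections attached to $v$. Then $L_v$ is finitely generated, and
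\[
L_e:=L_v\cap\Gamma_e^\omega=\Gamma_e^\omega\cap\rho^{-1}(E).
\]
The same formula holds for $\bar e$ and $w$, so $t_e^{-1}L_et_e=L_{\bar e}$. By normal forms, $L=\langle L_v,t_e\rangle$ is the fundamental group of the graph of groups with vertex groups $L_v$ and edge groups $L_e$.

Choose lifts $\lambda^v_n:L_v\to\Gamma_v$ and $\theta_n:E\to Q$. By Lemma~\ref{lem:lifts}, almost surely
\[
\rho\lambda^v_n=\theta_n\rho,\quad \theta_n(\rho(t_e))=\rho(t_e),\quad \lambda^v_n(L_e)\le\Gamma_e,\quad \lambda^w_n(L_{\bar e})\le\Gamma_{\bar e}.
\]
For such $n$ and every $g\in L_e$, the elements $t_e^{-1}\lambda_n^v(g)t_e$ and $\lambda_n^w(t_e^{-1}gt_e)$ lie in $\Gamma_{\bar e}$ and have the same image under $\rho$. They are therefore equal. So the maps $\lambda_n^v$, together with $t_e\mapsto t_e$, define a lift of $L$.
\end{proof}

\section{General Case}\label{sec:general}

\subsection{The Factors}

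\begin{lem}\label{lem:twist}
Let $e$ be an edge with endpoint $v$, let $g\in\Gamma$, and put $z=g\,\sigma_{e,v}\rho(g)^{-1}$. Then $\rho(z)=1$, $zv=gv$, and $z$ centralizes $\Gamma_e\cap\Gamma_{ge}$.
\end{lem}

\begin{proof}
The first two assertions are clear. Write $\sigma=\sigma_{e,v}$. If $p$ and $g^{-1}pg$ both lie in $\Gamma_e$, then applying $\sigma\rho$ gives $g^{-1}pg=\sigma\rho(g)^{-1}\,p\,\sigma\rho(g)$.
\end{proof}

\begin{lem}\label{lem:period}
Put $c_0=k+d+1$. If $h\in\Gamma$ is hyperbolic, then every segment of its axis of length at least $c_0\ell(h)$ has the same stabilizer as the whole axis.
\end{lem}

\begin{proof}
Let $P_j$ be the stabilizer of the first $j$ periods of the segment. The $d+1$ groups $P_{k+1}\ge\dots\ge P_{c_0}$ are arc groups. So for some $j>k$ we have $P_j=P_{j+1}=P_j\cap hP_jh^{-1}$. Conjugate arc groups have the same rank, so $P_j=hP_jh^{-1}$. Hence $P_j$ fixes the axis.
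\end{proof}

\begin{lem}\label{lem:factor}
Let $P$ be an arc group of rank $r$, with fixed tree $F$ and normalizer $N$. The $(r-1)$-pieces in $F$ make it a cobounded marked tree for $N/P$, with a constant independent of $P$.
\end{lem}

\begin{proof}
If a segment of $F$ is not an $(r-1)$-piece, its stabilizer contains $P$ and has rank at least $r$, so it equals $P$. This gives (M1), and Lemma~\ref{lem:period} gives (M2).

By Lemma~\ref{lem:twist}, two oriented edges of $F$ in the same $\Gamma$-orbit have initial vertices in the same $N$-orbit. So the connected graph $N\backslash F$ has at most twice as many vertices as $\Gamma\backslash T$ has edges. This gives coboundedness.
\end{proof}

Until the end of the induction step we fix $r\ge1$ and put $B=B_{r-1}$. The words \emph{piece}, \emph{short} and \emph{long} refer to $(r-1)$-pieces.

\begin{defn}
A \textbf{factor} is a sequence $P$ of arc groups of rank $r$ whose fixed tree $F$ contains a long segment. It is \textbf{based} if $F$ contains a constant edge. We write $N$ for the sequence of normalizers.
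\end{defn}

\begin{lem}\label{lem:generation}
Every element of $B_r$ is a product of elements of $B$ and elements of the groups $N\cap\ker\rho$, for based factors.
\end{lem}

\begin{proof}
Let $\Lambda$ be the group generated by these elements, and let $g\in B_r$. Cut $[o,go]$ into finitely many $r$-pieces. Cut further, so that the first and last oriented edges of each part lie in the same orbit. To do so, repeatedly cut after the last edge in the orbit of the first one. This needs boundedly many cuts, since there are finitely many orbits. Let $o=y_0,\dots,y_l=go$ be the cut points.

We show inductively that each $y_i$ is a $\Lambda$-translate of a constant vertex. Translating by $\Lambda$, we may assume that $y_{i-1}$ is constant. Its stabilizer lies in $B_0$, so we may also assume that the first edge of $[y_{i-1},y_i]$ is constant.

If this segment is short, then $y_i$ is a $B$-translate of a constant vertex. If it is long, then its stabilizer is a based factor. Lemma~\ref{lem:twist} gives $z\in N\cap\ker\rho$ that moves $y_{i-1}$ to a neighbour of $y_i$. So $z^{-1}y_i$ is a $B_0$-translate of a constant vertex.

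The case $i=l$ gives $g\in\Lambda B_0=\Lambda$.
\end{proof}

\subsection{Splitting along the Factors}

By a \emph{star} we mean the fundamental group of a tree of groups in which one central vertex is adjacent to all the others.

\begin{lem}\label{lem:star}
Let $P^1,\dots,P^m$ be based factors, no two of them conjugate under $B$. Then $\langle B,N^1,\dots,N^m\rangle$ is the star with centre $B$, leaves $N^j$, and edge groups $B\cap N^j$.
\end{lem}

\begin{proof}
Consider a reduced word $g=x_1b_1\cdots x_lb_l$ with $l\ge1$. Thus $x_i\in N^{j_i}\setminus B$ and $b_i\in B$, and
\[
b_iP^{j_{i+1}}b_i^{-1}\ne P^{j_i}\qquad(i<l).
\]
It is enough to show that $[o,go]$ is long.

Put $g_i=x_1b_1\cdots x_{i-1}b_{i-1}$, $J_i=[g_io,g_{i+1}o]$ and $F_i=g_iF^{j_i}$. The segment $J_i$ is long, because $x_ib_i\notin B$. Each of its endpoints is joined to $F_i$ by a short segment. So $J_i$ is covered by $F_i$ and two short segments.

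A segment of $F_i\cap F_{i+1}$ is fixed by two distinct arc groups of rank $r$. Neither contains the other, so the segment is a piece. It follows that $J_i\cap J_{i+1}$ is short.

Removing from $J_i$ its overlaps with its two neighbours therefore leaves a long segment. These remainders concatenate without backtracking to form $[o,go]$.
\end{proof}

\begin{lem}\label{lem:predicate}
Assume that all finitely generated subgroups of $B$ lift. Let $P$ be a factor and $y$ a vertex of $F$. Let $K\le\Gamma^\omega$ be finitely generated, with $[y,gy]$ short for all $g\in K$. Then $K$ has a lift $\lambda_n$, and $\lambda_n(K\cap P)\le P_n$ almost surely.
\end{lem}

\begin{proof}
Conjugate in $\Gamma^\omega$ so that $y$ is constant. Then $K\le B$, so $K$ lifts.

There is a long segment in $F$ that starts at $y$. Let $\gamma$ be its least initial subsegment that is not a piece. Then $\|\gamma\|=2$, and the stabilizer of $\gamma$ is $P$. So $P$ is the intersection of the stabilizers of the first and last edges of $\gamma$, and each of these is a $B$-translate of a constant edge. After a conjugation in $B$, it is enough to prove that almost surely
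\[
\lambda_n(K\cap\Gamma_e^\omega)\le\Gamma_e
\]
for a constant edge $e$.

Let $v$ be an endpoint of $e$. The group $K'=\sigma_{e,v}\rho(K)$ is a finitely generated subgroup of $\Gamma_v^\omega$ that contains $K\cap\Gamma_e^\omega$. Take a lift of $\langle K,K'\rangle\le B$. Almost surely it agrees with $\lambda_n$ on $K$ and maps $K'$ into $\Gamma_v$. Since $\Gamma_e$ is quasi-algebraic in $\Gamma_v$, Lemma~\ref{lem:lifts}(3) finishes the proof.
\end{proof}

\subsection{Proof of Noetherianity}

\begin{prop}[Induction step]\label{prop:step}
If every finitely generated subgroup of $B_{r-1}$ lifts, then so does every finitely generated subgroup of $B_r$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:generation}, it is enough to lift $\langle K_0,M^1,\dots,M^m\rangle$, where $K_0\le B$ is finitely generated and $M^j$ is a finite subset of $N^j\cap\ker\rho$ for a based factor $P^j$. If two factors are conjugate under $B$, we merge them and add the conjugator to $K_0$. So we may assume that Lemma~\ref{lem:star} applies.

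\textbf{Step 1: a splitting with finitely generated centre.}
Fix $j$ and omit it from the notation. Let $e$ be a constant edge of $F$ with endpoint $v$. Put $\sigma=\sigma_{e,v}$ and $D=B\cap N$. Note that $P\le D$.

Apply Proposition~\ref{prop:parameters} to the marked trees of Lemma~\ref{lem:factor}, with base vertex $v$, and pull the result back from $N/P$ to $N$. We get a finitely generated $D_0\le D$ such that
\[
\langle D,M\rangle=D*_{PD_0}PU,\qquad U=\langle D_0,M\rangle.
\]
Together with Lemma~\ref{lem:star}, this shows that $\langle B,M^1,\dots,M^m\rangle$ is the star with centre $B$, leaves $PU$ and edge groups $PD_0$.

Let $K\le B$ be generated by $K_0$ and by the groups $D_0$ and $\sigma\rho(D_0)$ for all $j$. Put $P_0=K\cap P$. This group is normalized by $D_0$. It is centralized by $M$, because $[M,P]\subseteq P\cap\ker\rho=1$. So $V=P_0U$ is a group. Moreover,
\[
U\cap P\le\sigma\rho(U)=\sigma\rho(D_0)\le K.
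\]
Hence $V\cap P=P_0$, and $K$ and $V$ both meet $PD_0$ exactly in $P_0D_0$. It follows that
\[
L=\langle K,M^1,\dots,M^m\rangle
\]
is the star with centre $K$, leaves $V$ and edge groups $P_0D_0$.

Let $\lambda_n$ be a lift of $K$. It remains to find, for each $j$, a lift of $V$ that almost surely agrees with $\lambda_n$ on all of $P_0D_0$.

\textbf{Step 2: lifting modulo $P$.}
We use a bar for images in $N/P$ and $N_n/P_n$. By Lemma~\ref{lem:acyl} and Corollary~\ref{cor:family}, the group $\bar U=\bar V$ is finitely presented relative to finitely many non-divergent subgroups $\bar K_i$, where $K_i\le U$ is finitely generated.

Lemma~\ref{lem:predicate} gives a lift of $K_i$. Almost surely it maps $K_i$ into $N_n$ and $K_i\cap P$ into $P_n$. So it induces a lift of $\bar K_i$. By Lemma~\ref{lem:lifts}(4) there is a lift $\mu_n:\bar V\to N_n/P_n$.

\textbf{Step 3: recovering the lift.}
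Let $\theta_n$ lift the finitely generated group $\rho(K)$, which contains $\rho(V)$. Define homomorphisms
\begin{align*}
\nu_n&:V\to Q\times N_n/P_n,& \nu_n(g)&=(\theta_n\rho(g),\mu_n(\bar g)),\\
\iota_n&:N_n\to Q\times N_n/P_n,& \iota_n(g)&=(\rho(g),\bar g).
\end{align*}
The map $\iota_n$ is injective, since $\rho$ is injective on $P_n$.

Almost surely, $\nu_n(u)=\iota_n(u_n)$ for each $u$ in $M$ and in a finite generating set of $D_0$. By Lemmas~\ref{lem:lifts} and~\ref{lem:predicate}, we also have $\rho\lambda_n=\theta_n\rho$ and $\lambda_n(P_0)\le P_n$ almost surely. For such $n$,
\[
\nu_n(p)=(\rho\lambda_n(p),1)=\iota_n\lambda_n(p)\qquad\text{for all }p\in P_0.
\]
So $\iota_n^{-1}\nu_n$ is defined on all of $V$ and is a lift. Almost surely it agrees with $\lambda_n$ on $P_0$ and on the generators of $D_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:base} and Proposition~\ref{prop:step}, every finitely generated subgroup of $B_d=\Gamma^\omega$ lifts. By Lemma~\ref{lem:lifts}(2), $\Gamma$ is equationally noetherian.
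\end{proof}

\subsection{Proofs of the Corollaries}

When $\rho$ is injective on the vertex groups, the sections can be supplied by an embedding.

\begin{prop}\label{prop:embedding}
Let $\Gamma$ be the fundamental group of any finite graph of groups, and let $e_1,\dots,e_m$ represent the edge orbits of its tree. Let $\rho:\Gamma\to Q$ be injective on vertex groups, with $Q$ equationally noetherian. Let $C_1,\dots,C_m$ be a family of quasi-algebraic subgroups of $Q$ of finite depth, such that
\[
C_i\cap\rho(\Gamma_v)=\rho(\Gamma_{e_i})
\]
for both endpoints $v$ of $e_i$. Then $\Gamma$ is equationally noetherian.
\end{prop}

\begin{proof}
Let $\Omega=\bigsqcup_iQ/C_i$, and consider
\[
\hat Q=\mathbb F(\Omega)\rtimes Q=\langle Q,t_1,\dots,t_m\mid[t_i,C_i]=1\rangle.
\]
This splitting is retractive with respect to the projection to $Q$. The projection is injective on vertex groups. It therefore maps the stabilizer of a segment isomorphically onto the intersection of the images of its edge groups, which are conjugates of the $C_i$. So the splitting has finite depth, and $\hat Q$ is equationally noetherian by Theorem~\ref{thm:main}.

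Orient the tree of $\Gamma$ equivariantly, and label the edge $ge_i$ by $\rho(g)C_i\in\Omega$. By the hypothesis on $C_i$, two edges with the same initial vertex, or the same terminal vertex, have different labels. So the label of a geodesic is a reduced word. The homomorphism
\[
\Gamma\to\hat Q,\qquad g\mapsto(\text{label of }[o,go],\ \rho(g))
\]
therefore has kernel contained in $\Gamma_o\cap\ker\rho=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) For sufficiency, apply Proposition~\ref{prop:embedding} to the folding map $Q*_CQ\to Q$. Conversely, suppose that the double is equationally noetherian. Then so is its subgroup $Q$. Let $g'$ be the copy of a tuple $g$ in the second factor. Then $W(g)\in C$ if and only if $W(g)=W(g')$, so $C$ is quasi-algebraic.

(2) Let $Q$ be the general linear group over the algebraic closure of the field, and let $C_i$ be the Zariski closure of $\rho(\Gamma_{e_i})$. By the basis theorem, $Q$ is equationally noetherian and each $C_i$ is quasi-algebraic. By Chevalley's theorem, the $C_i$ are stabilizers of lines in a common finite dimensional representation $R$ of $Q$. Each intersection of their conjugates is thus the preimage of a linear subspace of $\mathrm{End}(R)$, and is determined by its linear span. This bounds the chains, so Proposition~\ref{prop:embedding} applies.

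(3) The two retractions define $\rho:A_1*_CA_2\to C$ and make the splitting retractive. For a tuple $g$ in $A_i$ we have $W(g)\in C$ if and only if $W(g)=W(\rho(g))$. So $C$ is quasi-algebraic in $A_i$.

Since $\rho$ is injective on edge groups, the image of an arc group is the intersection of the images of the stabilizers of consecutive pairs of edges. By Lemma~\ref{lem:twist}, for $a\in A_i$ the group $C\cap aCa^{-1}$ is the centralizer in $C$ of $a\rho(a)^{-1}$. So the image of an arc group is the intersection of $C$ with a centralizer in $A_1$ and a centralizer in $A_2$. Such a subgroup is determined by its own centralizers in $A_1$ and $A_2$. Hence the depth is finite, and Theorem~\ref{thm:main} applies.
\end{proof}

For an Artin group with finite standard generating set $S$, write $A_Y$ for the subgroup generated by $Y\subseteq S$. Its conjugates are called \emph{parabolic}. We use three facts:
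\begin{itemize}
\item $A_Y$ is the Artin group on $Y$ \cite{vdL};
\item a parabolic subgroup contained in $A_Y$ is conjugate in $A_Y$ to some $A_{Y'}$ with $Y'\subseteq Y$ \cite[Theorem 1.1]{BP};
\item the intersection of two parabolic subgroups is parabolic \cite{OAI}.
\end{itemize}
By the last two, every parabolic subgroup has finite depth.

\begin{proof}[Proof of Corollary~\ref{cor:artin}]
We argue by induction on the number of infinite labels, for all ranks at once. Suppose that $m_{st}=\infty$ in $A$, and put $Z=S\setminus\{s,t\}$. Then
\[
A=A_{S\setminus\{s\}}*_{A_Z}A_{S\setminus\{t\}}.
\]
Let $Q$ be the Artin group obtained by changing $m_{st}$ to $2$. It is equationally noetherian by induction, and $A\to Q$ is injective on both vertex groups. By Proposition~\ref{prop:embedding}, it remains to show that $A_Z$ is quasi-algebraic in $Q$.

As in \cite{OAI}, adjoin a generator $f$ with label $2$ to each element of $Z$ and label $3$ to $s$ and $t$. The resulting Artin group $Q^+$ is also equationally noetherian by induction. So it is enough to show that the centralizer of $f$ in $Q$ is $A_Z$, since we may treat $f$ as an extra variable.

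This centralizer contains $A_Z$ and lies in the parabolic subgroup $R=Q\cap fQf^{-1}$. In the Coxeter group of $Q^+$ we have $W_S\cap fW_Sf=W_{S\cap fSf}=W_Z$, by the standard formula for minimal double coset representatives. So the nested parabolic subgroups $A_Z\le R$ have the same image in the Coxeter group. By the second fact, they are equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Fujiwara \cite[Theorem 1.1]{Fu} proves the conclusion for every equationally noetherian group with a non-elementary acylindrical action on a hyperbolic graph, provided that there is a loxodromic element of uniformly bounded length in each finite generating set. We verify these hypotheses. See \cite{Ke} for similar constructions of short loxodromic elements.

Take as pieces of $T$ the segments that have length at most $k$ or have non-trivial stabilizer. By Lemmas~\ref{lem:period} and~\ref{lem:acyl}, the action on the piece graph is acylindrical. For $g$ hyperbolic on $T$, let $P(g)$ be the pointwise stabilizer of its axis. By Lemma~\ref{lem:period}, it is an arc group, and $g$ is loxodromic on the piece graph when $P(g)=1$.

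Fix a finite generating set. By Serre's lemma, some $g$ of length at most two is hyperbolic on $T$. If $P(g)\ne1$, it is not normal, by faithfulness and minimality. So some conjugate $g'$ of $g$ by a generator has $P(g')\ne P(g)$. By Lemma~\ref{lem:period}, the two axes overlap in length less than $c_0\ell(g)$.

Consequently $g''=g^{3c_0}g'^{3c_0}$ is hyperbolic, and its axis shares a segment of length $c_0\ell(g)$ with each of them. Thus
\[
P(g'')\le P(g)\cap P(g')\lneq P(g).
\]
After at most $d$ such steps we reach a loxodromic element of bounded length. The action is non-elementary because $\Gamma$ is not virtually cyclic.
\end{proof}

\end{document}
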